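\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{Lower order terms and the monodromy of Toeplitz quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The lower order terms in the asymptotics of products of Toeplitz operators define a star product. We determine how much of a quantization they remember, to any prescribed order. On a compact prequantizable symplectic manifold, we classify the operator representations of a star product with error $O(k^{-m-1})$, for every $2\le m\le\infty$, up to unitary equivalence with error $O(k^{-m})$. The complete invariant is a twisted unitary local system, and every such system occurs. No assumption is made on the Hilbert spaces. As consequences, we find which star products can be quantized with multiplicity one, prove uniqueness modulo $O(k^{-\infty})$ in the simply connected case, and show that the star product determines the lower order terms of the trace.
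\end{abstract}

\section{Introduction}

This paper is concerned with the extent to which a quantization of a compact symplectic manifold $(M,\omega)$ is determined by the lower order terms of its semiclassical expansions.

In Berezin-Toeplitz quantization, a function $f$ is represented by a sequence of Toeplitz operators, and the product of two of them has a full asymptotic expansion. The coefficients define a star product \cite{bg}, \cite{bms}, \cite{guillemin}, \cite{schlichenmaier}. There are many variants of this scheme. One may change the complex structure or the measure, or twist by a bundle. One may also replace spaces of holomorphic sections by the isotypes of a Hamiltonian circle action. For the last variant, Paoletti \cite{paoletti} computed the lower order terms of the Szeg\H{o} and Toeplitz kernels, and observed that they again lead to a star product. Two general questions arise. Which expansions can occur? And if two schemes have the same expansions, are they the same quantization?

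For the first question, Karasev and Maslov \cite{km} and Fedosov \cite{fedosov} constructed asymptotic operator representations under integrality conditions, and Fedosov derived necessary conditions from his index theorem; see also \cite{hawkins} for the sphere. For the second, Charles \cite{charles07} compared the Toeplitz quantizations attached to different complex structures. Ioos, Kazhdan and Polterovich \cite{ikp} considered arbitrary quantizations, given only by axioms, and posed the problem of classifying them up to conjugation and an error $O(k^{-m})$, for any given $m$. Under a bound on the dimension, they settled the case $m=1$ for the two-sphere and the two-torus, and made a first step beyond it for translation invariant quantizations of the torus.

Here we solve this problem for representations of star products, for every $m\ge 2$, including $m=\infty$, on every compact prequantizable symplectic manifold. At these orders a quantization has a monodromy, which its expansions do not detect. It turns out to be the only further invariant.

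We build on several known ideas. The local analysis is a quantitative form of von Neumann's proof of the uniqueness of the Schr\"odinger representation \cite{vn}. Bundles of ground states and their Berry connections have been used in physics to extract geometry from matrices \cite{imm}, \cite{steinacker}. Our gluing construction is an operator version of the Morita theory of star products \cite{bw}.

\medskip

We now fix the setting. Let $(M,\omega)$ be compact and connected, of real dimension $2d$, with $[\omega]/2\pi$ integral, and let $dV=\omega^d/d!$. For $U\subseteq M$ open, let $\cA(U)=\Cinf(U)[[\hbar]]$. Let $\cA_c(U)$ consist of the series whose coefficients are all supported in one compact subset of $U$. A \emph{star product} is an associative product $f\star g=\sum_j\hbar^jC_j(f,g)$ on $\cA(M)$, with unit $1$ and bidifferential coefficients, such that
$$
C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=i\{f,g\},\qquad \overline{f\star g}=\bar g\star\bar f.
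$$
All statements about sequences refer to sufficiently large integers $k$.

\begin{defn}\label{def:quant}
A \emph{quantization of order $m$} of $\star$ is a sequence of nonzero Hilbert spaces $H_k$ and linear maps $T_k:\Cinf(M)\to\mathcal{B}(H_k)$, with $T_k(1)=1$ and $T_k(\bar f)=T_k(f)^*$, such that for some $C$ and $N$ we have $\|T_k(f)\|\le C\|f\|_{\mathcal{C}^N}$ and
$$
\Big\|T_k(f)\,T_k(g)-\sum_{j=0}^mk^{-j}\,T_k\big(C_j(f,g)\big)\Big\|\le C\,k^{-m-1}\,\|f\|_{\mathcal{C}^N}\|g\|_{\mathcal{C}^N}.
$$
Two of them are \emph{$m$-equivalent} if there are unitaries $\mathcal{U}_k:H_k\to H'_k$ with $\mathcal{U}_kT_k(f)\,\mathcal{U}_k^*=T'_k(f)+O(k^{-m})$ for every $f$. For $m=\infty$, the estimates are required for every finite $m$.
\end{defn}

The difference of one power of $k$ is natural: if $v$ is a real vector field, then $T_k+k^{-m}T_k\circ v$ is again of order $m$. For $f\in\cA(M)$, we write $T_k(f)$ for the operator attached to a Borel sum of $f$ at $\hbar=1/k$, chosen real if $f$ is real. It is well defined modulo $O(k^{-\infty})$.

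Let $(H^0_k,T^0_k)$ be a Berezin-Toeplitz quantization of $M$; in the K\"ahler case, $H^0_k$ is the space of holomorphic sections of the $k$-th power of the polarizing bundle. We use only two facts about it (\cite{bg}, \cite{guillemin}, \cite{charles16}; see also \cite{mm}). It is a quantization of order $\infty$ of a star product $\star_0$. Moreover $H^0_k$ is finite dimensional and, with smooth $S_j^0$,
\begin{equation}\label{eq:trace0}
\tr T^0_k(f)\sim\Big(\frac{k}{2\pi}\Big)^d\sum_{j\ge0}k^{-j}\int_Mf\,S^0_j\,dV,\qquad S^0_0=1.
\end{equation}

Next we recall how $\star$ is compared with $\star_0$ (\cite{deligne}, \cite{gr}; see \cite{neumaier}, \cite{bw} for compatibility with conjugation). Choose concentric geodesically convex balls $U_\alpha\Subset U'_\alpha$, $1\le\alpha\le p$, such that the $U_\alpha$ cover $M$ and each $\overline{U'_\alpha}$ lies in a Darboux ball $\Omega_\alpha$. Taking nearby generic radii, we may assume that the two covers have the same nerve. Multiple indices denote intersections.

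Near $\overline{\Omega}_\alpha$ there is an \emph{equivalence} $\phi_\alpha$ from $\star$ to $\star_0$, that is, an isomorphism $\mathrm{id}+\sum_{j\ge1}\hbar^jD_j$ with real differential operators $D_j$. On $U'_{\alpha\beta}$ we have
\begin{equation}\label{eq:inner}
\phi_\alpha(f)\star_0g_{\alpha\beta}=g_{\alpha\beta}\star_0\phi_\beta(f),\qquad g_{\alpha\beta}=\exp_{\star_0}(i\,b_{\alpha\beta}),
\end{equation}
with real series $b_{\alpha\beta}=-b_{\beta\alpha}$. On $U'_{\alpha\beta\gamma}$,
\begin{equation}\label{eq:deligne}
g_{\alpha\beta}\star_0g_{\beta\gamma}\star_0g_{\gamma\alpha}=e^{2\pi i\,t_{\alpha\beta\gamma}(\hbar)},\qquad t_{\alpha\beta\gamma}\in\mathbb{R}[[\hbar]],
\end{equation}
where $2\pi t_{\alpha\beta\gamma}=b_{\alpha\beta}+b_{\beta\gamma}+b_{\gamma\alpha}$ modulo $\hbar$. The class of the cocycle $t$,
$$
\tau=\tau_0+\hbar\,\tau_1+\cdots\in H^2(M,\mathbb{R})[[\hbar]],
$$
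is Deligne's relative class of $\star$ and $\star_0$, up to normalization. We fix these data.

\begin{defn}\label{def:system}
A \emph{twisted local system of order $m$} is a sequence of nonzero Hilbert spaces $K_k$ and unitaries $c_{\alpha\beta}=c_{\alpha\beta}(k)$ of $K_k$, given for $U_{\alpha\beta}\ne\emptyset$, such that $c_{\alpha\alpha}=1$, $c_{\beta\alpha}=c_{\alpha\beta}^*$, and
\begin{equation}\label{eq:cocycle}
c_{\alpha\beta}\,c_{\beta\gamma}\,c_{\gamma\alpha}=e^{-2\pi i\,t_{\alpha\beta\gamma}(1/k)}+O(k^{1-m})\qquad(U_{\alpha\beta\gamma}\neq\emptyset).
\end{equation}
Two systems are \emph{equivalent} if $c'_{\alpha\beta}=a_\alpha c_{\alpha\beta}a_\beta^*+O(k^{1-m})$ for some unitaries $a_\alpha:K_k\to K'_k$.

The system $(K,c)$ is a \emph{monodromy} of $T$ if there are uniformly bounded operators $V_\alpha:H_k\to H^0_k\otimes K_k$ such that, for $f\in\Cinf_c(U_\alpha)$ and $h\in\Cinf_c(U_{\alpha\beta})$,
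\begin{align}
V_\alpha\,T_k(f)&=\big(T^0_k(\phi_\alpha f)\otimes1\big)V_\alpha+O(k^{-m}),\label{eq:m1}\\
V_\alpha^*V_\alpha\,T_k(f)&=T_k(f)+O(k^{1-m}),\label{eq:m2}\\
V_\alpha V_\beta^*\big(T^0_k(h)\otimes1\big)&=T^0_k(g_{\alpha\beta}\star_0h)\otimes c_{\alpha\beta}+O(k^{1-m}).\label{eq:m3}
\end{align}
\end{defn}

From now on, $\star$ is an arbitrary star product and $2\le m\le\infty$.

\begin{thm}\label{thm:unique}
Every quantization of order $m$ of $\star$ has a monodromy, unique up to equivalence. Two such quantizations are $m$-equivalent if and only if their monodromies are equivalent.
\end{thm}

\begin{thm}\label{thm:exist}
Every twisted local system $(K,c)$ of order $m$ is the monodromy of a quantization of order $m$ of $\star$. The latter can be chosen to consist of Toeplitz operators on $H^0_k\otimes K_k^p$ with operator valued symbols, compressed to the range of a Toeplitz projector.
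\end{thm}

Thus monodromy is a bijection on equivalence classes. We call $r_k=\dim K_k$ the \emph{multiplicity} of the quantization. A first consequence is that the lower order terms of the Szeg\H{o} kernel have a counterpart for every quantization.

\begin{cor}\label{cor:trace}
There are functions $S_j\in\Cinf(M)$ depending only on $\star$, with $S_0=1$, with the following property. For any quantization of order $m$ of $\star$, the space $H_k$ is finite dimensional if and only if $r_k$ is finite, and then
$$
\tr T_k(f)=r_k\Big(\frac{k}{2\pi}\Big)^d\Big[\sum_{j<m}k^{-j}\int_Mf\,S_j\,dV+O(k^{-m})\Big].
$$
\end{cor}

For $m=\infty$ this is a full asymptotic expansion. For the sphere and the torus, the trace was compared with the formal one to first order in \cite{ikp}. Taking $f=1$, we see that multiplicity one is equivalent to the usual condition $\dim H_k\sim(k/2\pi)^d\operatorname{vol}(M)$.

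\begin{cor}\label{cor:one}
The star product $\star$ has a quantization of order $m$ and multiplicity one if and only if
\begin{equation}\label{eq:BS}
\tau_0\ \text{is integral},\qquad\tau_j=0\ \text{ for }1\le j\le m-2.
\end{equation}
The $m$-equivalence classes of these quantizations then form a torsor under the group of sequences in $\operatorname{Hom}\big(\pi_1(M),U(1)\big)$, modulo the sequences that are $O(k^{1-m})$-close to the trivial character.
\end{cor}

This is an analogue, to all orders, of Kostant's classification of prequantum line bundles \cite{kostant}. If $M$ is simply connected, no hypothesis on the multiplicity is needed.

\begin{cor}\label{cor:sc}
Let $M$ be simply connected. Then $\star$ has a quantization of order $m$ if and only if \eqref{eq:BS} holds. In that case there is a quantization $T^1$ of multiplicity one, unique up to $m$-equivalence, and every quantization of order $m$ is $m$-equivalent to $T^1_k\otimes1_{K_k}$ for some Hilbert spaces $K_k$.
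\end{cor}

In particular, on a simply connected manifold the lower order terms and the multiplicity determine a quantization modulo $O(k^{-\infty})$. In general, singularities of the representation variety of $\pi_1(M)$ can prevent one from improving the order of a quantization.

\begin{cor}\label{cor:improve}
Let $\star=\star_0$ and $m<\infty$. Every quantization of order $m$ and multiplicity one is $m$-equivalent to one of order $\infty$. On the two-torus, there is a quantization of order $m$ and multiplicity two that is not $m$-equivalent to any quantization of $\star_0$ of order $m+1$.
\end{cor}

Finally, consider a Hamiltonian circle action $\mu$ on $M$, with infinitesimal generator $\xi_M$. Suppose that it has a \emph{quantum moment map}, that is, a real $\Phi\in\cA(M)$ with $(i/\hbar)[\Phi,f]_\star=\xi_Mf$ for all $f$. A decomposition into isotypes, the starting point of \cite{paoletti}, then exists without any underlying line bundle.

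\begin{cor}\label{cor:circle}
Let $T$ have order $m$ and multiplicity one. There are real numbers $s_k$ and self-adjoint operators $N_k$ with integer spectrum such that
$$
k\,T_k(\Phi)=N_k+s_k+O(k^{1-m}),\qquad e^{i\theta N_k}\,T_k(f)\,e^{-i\theta N_k}=T_k(f\circ\mu_\theta)+O(k^{-m}).
$$
\end{cor}

\begin{rem}
Our phase space is smooth. The quotient arising in \cite{paoletti} is in general an orbifold, and we do not classify quantizations near its singular points.
\end{rem}

\section{Preliminaries}

\subsection{Conventions}

We drop the index $k$, and set
$$
\hbar=1/k,\qquad\kappa=\sqrt\hbar,\qquad\eps=\hbar^m,\qquad\delta=\hbar^{m-1}.
$$
Since $m\ge2$, we have $\delta\le\hbar$. If $m=\infty$, an estimate is to be read as holding for every finite $m$; the operators that we construct do not depend on this finite value. For a quantization $T$ of order $m$ and $f,g\in\cA(M)$,
\begin{equation}\label{eq:product}
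T(f)=O(1),\qquad T(f)\,T(g)=T(f\star g)+O(\hbar\eps).
\end{equation}
In estimates depending on $\xi\in\mathbb{R}^{2d}$, the implied constants may grow polynomially in $\xi$.

Let $\Omega\subset M$ be a Darboux ball whose chart extends to a larger ball. We identify $\Omega$ with its image in $\mathbb{R}^{2d}$, and let $J$ be the standard symplectic matrix. On the larger ball, $\star$ is equivalent to the Moyal product. Hence there are real $u_1,\dots,u_{2d}\in\cA(M)$, whose leading terms $u^0_a$ restrict to the coordinates of $\Omega$, such that
$$
[u_a,u_b]_\star=i\hbar\,J_{ab}\quad\text{on }\Omega.
$$

\subsection{Weyl operators}

Consider the self-adjoint operators $X_a=T(u_a)$ and $Y_a=X_a/\kappa$, and the unitaries $W(\xi)=e^{i\xi\cdot Y}$.

\begin{lem}\label{lem:egorov}
For $f\in\cA(M)$ we have $W(\xi)\,T(f)=T(f_\xi)\,W(\xi)+O(\eps)$. Here $f_\xi$ is a polynomial in $\kappa\xi$, with coefficients in $\cA(M)$ supported in $\supp f$.
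\end{lem}

\begin{proof}
Let $\mathcal{L}=(i/\hbar)[\xi\cdot u,\,\cdot\,]_\star$ and $f_\xi=\sum_{j<2m}\kappa^j\mathcal{L}^jf/j!$. By \eqref{eq:product}, the derivative of $W(-s\xi)\,T(f_{s\xi})\,W(s\xi)$ in $s\in[0,1]$ is $O(\kappa^{2m})+O(\hbar\eps/\kappa)=O(\eps)$.
\end{proof}

Call a family of operators $R=O(1)$ \emph{negligible on} $U\subseteq\Omega$ if $R\,T(f)=O(\eps)$ for all $f\in\cA_c(U)$. By Lemma \ref{lem:egorov}, $R'R\,W(\xi)$ is then also negligible on $U$, for any $R'=O(1)$. We write $\equiv$ for equality modulo families negligible on $\Omega$. By \eqref{eq:product},
\begin{equation}\label{eq:F}
[Y_a,Y_b]=i\,(J_{ab}+F_{ab}),\qquad F_{ab}\equiv0.
\end{equation}

\begin{lem}\label{lem:weyl}
We have
\begin{align}
[W(\xi),Y_a]&\equiv(J\xi)_a\,W(\xi),\label{eq:w1}\\
-i\,\partial_{\xi_a}W(\xi)-Y_aW(\xi)&\equiv\tfrac12(J\xi)_a\,W(\xi),\label{eq:w2}\\
W(\xi)\,W(\eta)&\equiv e^{-i\,\xi\cdot J\eta/2}\,W(\xi+\eta).\label{eq:w3}
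\end{align}
\end{lem}

\begin{proof}
By Duhamel's formula, the left hand sides of \eqref{eq:w1} and \eqref{eq:w2} are
$$
\int_0^1W(s\xi)\,i[\xi\cdot Y,Y_a]\,W\big((1-s)\xi\big)\,ds,\qquad\int_0^1[W(s\xi),Y_a]\,W\big((1-s)\xi\big)\,ds.
$$
Thus \eqref{eq:F} gives \eqref{eq:w1}, which gives \eqref{eq:w2}. By \eqref{eq:w2}, $Q(s)=W(-s\xi)W(\eta+s\xi)$ satisfies $Q'(s)\equiv\frac i2(\xi\cdot J\eta)\,Q(s)$. Integration yields \eqref{eq:w3}.
\end{proof}

For $g\in\Cinf_c(\mathbb{R}^{2d})$, write $g(y)=\int\hat g(\xi)e^{i\xi\cdot y}d\xi$ and set $g(X)=\int\hat g(\xi)e^{i\xi\cdot X}d\xi$. We extend this to formal series by truncation at order $m$.

\begin{lem}\label{lem:calculus}
For $f\in\cA_c(\Omega)$ there is $g\in\cA_c(\Omega)$ such that $g(X)\,T(h)=T(f)+O(\eps)$ whenever $h\in\cA_c(\Omega)$ equals $1$ near $\supp f$. The series $g$ is independent of $T$. It is unchanged if $\star$, $u$ and $f$ are transported by an equivalence on $\Omega$.
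\end{lem}

\begin{proof}
The star exponential $e_\xi=\exp_\star(i\xi\cdot u)$ solves $\partial_se_{s\xi}=i(\xi\cdot u)\star e_{s\xi}$, $e_0=1$. Solving order by order gives $e_\xi=e^{i\xi\cdot u^0}\big(1+\sum_{j\ge1}\hbar^jq_j(x,\xi)\big)$, with $q_j$ polynomial in $\xi$. Truncate at order $m$ and differentiate $e^{-is\xi\cdot X}T(e_{s\xi})$ in $s$. This gives $e^{i\xi\cdot X}=T(e_\xi)+O(\eps)$. Hence
$$
g(X)=T(Gg)+O(\eps),\qquad Gg=\int\hat g(\xi)\,e_\xi\,d\xi.
$$
On $\Omega$, $G$ is a formal series of differential operators starting with the identity. So there is a unique $g\in\cA_c(\Omega)$ with $Gg=f$ on $\Omega$. Then $(Gg)\star h=f$ on $M$, and we apply \eqref{eq:product}. Equivalences preserve star exponentials, which gives the last assertion.
\end{proof}

\subsection{The bundle of ground states}

We shall integrate error terms against the measure $d\nu=(2\pi\hbar)^{-d}dy$ on $\mathbb{R}^{2d}$. The following notation avoids losing the factor $\hbar^{-d}$. For operators $R_y$ depending on $y\in\Lambda\subseteq\mathbb{R}^{2d}$, we write $R=\cO(\eta)$ \emph{on} $\Lambda$ if
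$$
\sup_{y\in\Lambda}\|R_y\|\le C\eta,\qquad\int_\Lambda\|R_y\psi\|^2\,d\nu(y)\le C\eta^2\|\psi\|^2\quad\text{for all }\psi.
$$
This property survives multiplication on the left by any uniformly bounded family. It also survives multiplication on the right by bounded operators independent of $y$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|R(\xi)\|\le C\eta\,e^{-c|\xi|^2}\quad\Longrightarrow\quad\int e^{-i\xi\cdot y/\kappa}R(\xi)\,d\xi=\cO(\eta)\ \text{ on }\mathbb{R}^{2d}.
\end{equation}

For a polynomial $q$, let
$$
\Gamma^q_y=(2\pi)^{-d}\int q(\xi)\,e^{-|\xi|^2/4-i\xi\cdot y/\kappa}\,W(\xi)\,d\xi,\qquad\Gamma_y=\Gamma^1_y.
$$
Then $\Gamma^q=\cO(1)$ and $\Gamma_y^*=\Gamma_y$. Since $W(\xi)$ is unitary, Plancherel's theorem gives the exact identity
\begin{equation}\label{eq:isometry}
\int_{\mathbb{R}^{2d}}\|\Gamma_y\psi\|^2\,d\nu(y)=\|\psi\|^2.
\end{equation}
On the trivial bundle with fiber $H$, consider the unitary connection
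$$
D_a=\partial_{y_a}+\frac i\hbar(JX)_a.
$$
It acts on operator valued functions by commutator.

Let $h\in\cA_c(\Omega)$. Lemma \ref{lem:weyl} and \eqref{eq:planch} give
\begin{align}
(D_a\Gamma)\,T(h)&=\cO(\eps/\kappa),\label{eq:g1}\\
(X_a-y_a)\,\Gamma^q\,T(h)&=\kappa\,\Gamma^{q'}T(h)+\cO(\eps),\label{eq:g2}\\
\Gamma\,W(\eta)\,\Gamma\,T(h)&=e^{i\eta\cdot y/\kappa-|\eta|^2/4}\,\Gamma\,T(h)+\cO(\eps),\label{eq:g3}
\end{align}
where $q'$ is a polynomial determined by $q$ and $a$, and $\eta$ stays in a bounded set. Indeed, \eqref{eq:g1} follows from \eqref{eq:w1} and $J^2=-1$, and \eqref{eq:g2} from \eqref{eq:w2} and an integration by parts. Formula \eqref{eq:g3} is von Neumann's Gaussian integral \cite{vn}, with \eqref{eq:w3} in place of the exact Weyl relation. Its error term has the form \eqref{eq:planch} in the sum of the two integration variables.

\begin{lem}\label{lem:local}
Let $f\in\cA(M)$ and $h\in\cA_c(\Omega)$. Then $T(f)\,\Gamma\,T(h)=\cO(\eps)$ on every closed set $\Lambda\subseteq\mathbb{R}^{2d}$ disjoint from $\supp f\cap\supp h$.
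\end{lem}

\begin{proof}
If $\supp f\cap\supp h=\emptyset$, then $T(f)W(\xi)T(h)=O(\eps)$ by Lemma \ref{lem:egorov}, and \eqref{eq:planch} applies. Splitting $f$, we may therefore assume that it is supported in a compact set $\Sigma\subset\Omega$ disjoint from $\Lambda$.

Call a family of functions, depending on $k$ and on $y\in\Lambda$, admissible if it is bounded in $\Cinf(M)$ and supported in $\Sigma$. We claim that $T(f)\Gamma^qT(h)=\cO(\kappa^j)$ on $\Lambda$ for all admissible $f$, all $q$, and all $j\le2m$. This is clear for $j=0$. The families $g_a=f\,(u^0_a-y_a)/|u^0-y|^2$ are admissible, and Definition \ref{def:quant} gives
$$
T(f)=\sum_aT(g_a)\,(X_a-y_a)+\hbar\,T(g_0)+O(\eps)
$$
with $g_0$ admissible. By \eqref{eq:g2}, the claim for $j<2m$ implies the claim for $j+1$.
\end{proof}

Fix a ball $B\Subset\Omega$. Choose a real $\chi\in\Cinf_c(\Omega)$ equal to $1$ near $\overline B$, with $\int\chi^2dV<2\operatorname{vol}(B)$. For $y\in\overline B$, let $P_y$ be the spectral projector of
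$$
A_y=T(\chi)\,\Gamma_y\,T(\chi)
$$
for the interval $(1/2,\infty)$, and let $E_y\subseteq H$ be its range.

\begin{prop}\label{prop:ground}
The projector $P_y$ depends smoothly on $y$, and the following hold on $\overline B$.
\begin{enumerate}
\item $P=\Gamma\,T(\chi)+\cO(\eps)$. In particular, $P=\cO(1)$.
\item $T(f)P=\cO(\eps)$ and $P\,T(f)=\cO(\eps)$ on compact sets disjoint from $\supp f$.
\item If $f\in\cA_c(B)$ and $\Lambda\subset B$ is a compact neighborhood of $\supp f$, then
$$
\|T(f)\psi\|=\Big(\int_\Lambda\|P_yT(f)\psi\|^2\,d\nu\Big)^{1/2}+O(\eps)\|\psi\|.
$$
\item $P_yW(\eta)P_y=e^{i\eta\cdot y/\kappa-|\eta|^2/4}P_y+O(\eps)$ for bounded $\eta$.
\item $DP=\cO(\eps/\kappa)$, and the connection $\nabla=PD$ on $E$ has curvature $-(i/\hbar)J_{ab}+O(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:local} with $f=1-\chi$ gives $A=\Gamma T(\chi)+\cO(\eps)$. Taking adjoints, $A=T(\chi)\Gamma+O(\eps)$. Hence, by \eqref{eq:g3},
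$$
A^2=T(\chi)\,\Gamma^2\,T(\chi)+\cO(\eps)=A+\cO(\eps).
$$
The spectrum of $A_y$ is therefore close to $\{0,1\}$, so $P_y$ is smooth. Moreover $P-A$ is a bounded function of $A$ times $A^2-A$. This proves 1. Statement 2 follows from 1 and Lemma \ref{lem:local}. Statement 3 follows from 1, \eqref{eq:isometry}, and the same lemma applied to $T(1)\,\Gamma\,T(f)$. Statement 4 follows from 1 and \eqref{eq:g3}.

We have $\hbar^{-1}[X_a,T(\chi)]=T(f_a)+O(\eps)$, where $f_a\in\cA_c(\Omega)$ vanishes near $\overline B$. By Lemma \ref{lem:local} and \eqref{eq:g1}, it follows that $DA=\cO(\eps/\kappa)$. Now
$$
DP=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-A)^{-1}\,(DA)\,\frac1z\Big(1+(z-A)^{-1}A\Big)\,dz.
$$
Since $A=\cO(1)$, this is $\cO(\eps/\kappa)$.

The curvature of $\nabla$ is $P[D_a,D_b]P+P[D_aP,D_bP]P$. By \eqref{eq:F}, $[D_a,D_b]=-(i/\hbar)(J+JFJ^t)_{ab}$, and $F_{ab}P=F_{ab}A+O(\eps)=O(\eps)$. The second term is $O(\eps^2/\hbar)$. This proves 5.
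\end{proof}

\begin{lem}\label{lem:rank}
For $T^0$, the bundle $E$ has rank one. Moreover, $\|T^0(f)\|$ is bounded below if the leading term of $f$ is not zero.
\end{lem}

\begin{proof}
By \eqref{eq:trace0}, $\tr T^0(f)^*T^0(f)/\dim H^0$ has a positive limit. This gives the second statement. By Proposition \ref{prop:ground}(3), the rank $r$ is then positive. By Proposition \ref{prop:ground}(1) and \eqref{eq:isometry},
$$
\int_BP_y\,d\nu\le T^0(\chi)^2+O(\eps).
$$
Taking traces gives $r\operatorname{vol}(B)\le\int\chi^2dV+o(1)$, so $r<2$.
\end{proof}

\subsection{Local intertwiners}

Let $T'$ be a quantization of order $m$ of a star product $\star'$, and let $\phi$ be an equivalence from $\star$ to $\star'$ near $\overline\Omega$. Choose $u'$ with $u'=\phi u$ on $\Omega$, and denote by primes the resulting objects. Let $U\Subset B$ be open and connected.

A family $Z:H\to H'$ with $Z=O(1)$ is a \emph{local intertwiner on $U$} if
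$$
Z\,T(f)=T'(\phi f)\,Z+O(\eps)\qquad\big(f\in\cA_c(U)\big).
$$
Products and adjoints of local intertwiners are local intertwiners. For two of them, we write $Z_1\approx Z_2$ on $U$ if $(Z_1-Z_2)T(f)=O(\delta)$ for all $f\in\cA_c(U)$. This relation is compatible with products and adjoints. We call $Z$ \emph{locally unitary} if $Z^*Z\approx1$ and $ZZ^*\approx1$.

Fix $o\in U$. The \emph{symbol} of $Z$ is $\sigma(Z)=P'_oZP_o\in\mathcal{B}(E_o,E'_o)$.

\begin{prop}\label{prop:svn}
\begin{enumerate}
\item The symbol preserves adjoints, and preserves products up to $O(\delta)$.
\item If $\sigma(Z)=O(\delta)$, then $Z\approx0$ on $U$.
\item Every bounded family in $\mathcal{B}(E_o,E'_o)$ is the symbol of a local intertwiner on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Statements 1 and 2.} For $f\in\cA_c(U)$, both $X'_aZT(f)$ and $ZX_aT(f)$ equal $ZT(u_a\star f)+O(\eps)$. So $X'_aZ-ZX_a$ is negligible on $U$. Duhamel's formula
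\begin{equation}\label{eq:duhamel}
W'(\xi)Z-ZW(\xi)=\frac i\kappa\int_0^1W'(s\xi)\;\xi\cdot(X'Z-ZX)\;W\big((1-s)\xi\big)\,ds
\end{equation}
and \eqref{eq:planch} then give $(\Gamma'Z-Z\Gamma)T(f)=\cO(\eps/\kappa)$.

Let $\Lambda\subset U$ be compact, and take $f=1$ near $\Lambda$. By Lemma \ref{lem:local} and Proposition \ref{prop:ground}(1), $P=\Gamma T(f)+\cO(\eps)$ and $P'=\Gamma'T'(\phi f)+\cO(\eps)$ on $\Lambda$. Therefore
\begin{equation}\label{eq:PZ}
P'Z=ZP+\cO(\eps/\kappa)\quad\text{on }\Lambda.
\end{equation}
As $\eps/\kappa\le\delta$, this proves 1.

Let $z_y=P'_yZP_y$. We have $DZ=(i/\hbar)J(X'Z-ZX)$, and $P=T(f)P+O(\eps)$ on $\Lambda$. So $(DZ)P=O(\delta)$ there. Together with Proposition \ref{prop:ground}(5), this gives $\nabla z=O(\delta)$ on compact subsets of $U$.

Suppose $z_o=O(\delta)$. Since $U$ is connected and parallel transport is isometric, $z=O(\delta)$ on compact subsets. By \eqref{eq:PZ}, $P'Z=zP+\cO(\eps/\kappa)=\cO(\delta)$ on them. Hence, for any $f\in\cA_c(U)$,
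$$
P'\,T'(\phi f)Z=P'Z\,T(f)+\cO(\eps)=\cO(\delta)
$$
on a compact neighborhood of $\supp f$. Proposition \ref{prop:ground}(3) gives $T'(\phi f)Z=O(\delta)$, which proves 2.

\emph{Statement 3.} Extend $v_o\in\mathcal{B}(E_o,E'_o)$ to $v_y\in\mathcal{B}(E_y,E'_y)$, $y\in B$, by parallel transport along the segments from $o$. The estimates below are linear in $\|v_o\|$. The scalar parts of the curvatures of $E$ and $E'$ cancel, so $\operatorname{Hom}(E,E')$ has curvature $O(\delta)$. Integrating the curvature along the segments gives $\nabla v=O(\delta)$. Regard $v_y=P'_yv_yP_y$ as an operator $H\to H'$. Choose $\varphi\in\Cinf_c(B)$ equal to $1$ near $\overline U$, and set
$$
Z=\int\varphi(y)\,v_y\,d\nu(y).
$$
Since $P,P'=\cO(1)$, the Cauchy-Schwarz inequality gives $Z=O(1)$. Splitting the integral in two and using Proposition \ref{prop:ground}(2), we get in the same way
\begin{equation}\label{eq:pseudo}
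T'(f)\,Z\,T(h)=O(\eps)\quad\text{if }\supp f\cap\supp h=\emptyset.
\end{equation}

An integration by parts gives
$$
(JX')_aZ-Z(JX)_a=-i\hbar\int\varphi\,D_av\,d\nu-i\hbar\int(\partial_a\varphi)\,v\,d\nu.
$$
Here $Dv=(DP')\,vP+P'(\nabla v)P+P'v\,(DP)$. The operators $D_aP$ and $D_aP'$ are self-adjoint and $\cO(\eps/\kappa)$. By the Cauchy-Schwarz inequality, the first term on the right is $O(\hbar\delta)=O(\eps)$. The second is negligible on $U$, by Proposition \ref{prop:ground}(2). So $X'_aZ-ZX_a$ is negligible on $U$.

Apply \eqref{eq:duhamel} with $\kappa\xi$ in place of $\xi$. It shows that $g(X')Z-Zg(X)$ is negligible on $U$ for every $g\in\cA_c(\Omega)$. Given $f\in\cA_c(U)$, take $g$ from Lemma \ref{lem:calculus}. Take $h,h'\in\Cinf_c(U)$ with $h=1$ near $\supp f$ and $h'=1$ near $\supp h$. Using \eqref{eq:pseudo} twice, we have modulo $O(\eps)$
\begin{align*}
ZT(f)&=Zg(X)T(h)=g(X')ZT(h)=g(X')T'(h')ZT(h)\\
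&=T'(\phi f)ZT(h)=T'(\phi f)Z.
\end{align*}
Thus $Z$ is a local intertwiner on $U$.

It remains to compute its symbol. Put $\xi=J(y-o)/\kappa$, so that $d\nu=(2\pi)^{-d}d\xi$. Parallel transport for $D$ from $o$ to $y$ is $W(\xi)$. Fix $R>0$. Since $DP=O(\eps/\kappa)$, for $|\xi|\le R$ we have
$$
v_y=W'(\xi)\,v_o\,W(-\xi)+O(\eps),\qquad P_y=W(\xi)\,P_o\,W(-\xi)+O(\eps).
$$
By Proposition \ref{prop:ground}(4), for such $\xi$ and for unit vectors $\psi\in E_o$,
$$
P'_ov_yP_o=e^{-|\xi|^2/2}\,v_o+O(\eps),\qquad\|P_y\psi\|^2=e^{-|\xi|^2/2}+O(\eps).
$$
On the other hand, $\int_B\|P_y\psi\|^2d\nu\le1+O(\eps)$, by \eqref{eq:isometry} and Proposition \ref{prop:ground}(1,2). Since $(2\pi)^{-d}\int e^{-|\xi|^2/2}d\xi=1$, the part of this integral where $|\xi|>R$ is uniformly small when $R$, and then $k$, is large. The same holds for $P'$. By the Cauchy-Schwarz inequality, that region contributes little to $\sigma(Z)$.

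We conclude that the linear map $v_o\mapsto\sigma(Z)$ differs from the identity of $\mathcal{B}(E_o,E'_o)$ by a map whose norm tends to zero. It therefore has a bounded inverse, which proves 3.
\end{proof}

\begin{lem}\label{lem:schur}
Let $Z$ be a local intertwiner on $U$ from $T^0\otimes1_K$ to $T^0\otimes1_{K'}$, with $\phi=\mathrm{id}$. Then $Z\approx1\otimes c$ for a bounded family $c:K\to K'$, unique up to $O(\delta)$. If $Z$ is locally unitary, $c$ may be chosen unitary.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rank}, the symbol of $Z$ is that of some $1\otimes c$. Apply Proposition \ref{prop:svn}(2) to the difference. Uniqueness follows from the lower bound on $\|T^0(f)\|$. If $Z$ is locally unitary, uniqueness shows that $c^*c$ and $cc^*$ are $1+O(\delta)$, and we replace $c$ by its polar part.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}

\begin{proof}
\emph{Existence of a monodromy.} Choose balls $B_\alpha$ with $U_\alpha\Subset B_\alpha\Subset\Omega_\alpha$, and points $o_\alpha\in U_\alpha$. Let $K_\alpha=E_{o_\alpha}$. Apply Proposition \ref{prop:svn} with $T'=T^0\otimes1_{K_\alpha}$ and $\phi=\phi_\alpha$. By Lemma \ref{lem:rank}, $E'_{o_\alpha}\cong K_\alpha$. So there is a local intertwiner $V_\alpha$ on $U_\alpha$ with unitary symbol. By statements 1 and 2 of the proposition, it is locally unitary. This gives \eqref{eq:m1} and \eqref{eq:m2}.

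Cut off $g_{\alpha\beta}$ outside a neighborhood of $\overline{U_{\alpha\beta}}$, and let $G_{\alpha\beta}=T^0(g_{\alpha\beta})$. By \eqref{eq:inner}, $(G_{\alpha\beta}^*\otimes1)V_\alpha V_\beta^*$ is a locally unitary intertwiner on $U_{\alpha\beta}$, with $\phi=\mathrm{id}$. This set is connected, so Lemma \ref{lem:schur} gives unitaries $c_{\alpha\beta}:K_\beta\to K_\alpha$ with
\begin{equation}\label{eq:transition}
V_\alpha V_\beta^*\approx G_{\alpha\beta}\otimes c_{\alpha\beta}\quad\text{on }U_{\alpha\beta}.
\end{equation}
We may take $c_{\alpha\alpha}=1$ and $c_{\beta\alpha}=c_{\alpha\beta}^*$. Since $M$ is connected, all the $K_\alpha$ are isomorphic, and we identify them with one space $K$. It is nonzero, for otherwise \eqref{eq:m2} and a partition of unity would give $1=O(\delta)$ on $H$.

Now \eqref{eq:transition} is \eqref{eq:m3}. Multiply three such relations on $U_{\alpha\beta\gamma}$. By \eqref{eq:deligne},
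$$
1\approx e^{2\pi i\,t_{\alpha\beta\gamma}}\otimes c_{\alpha\beta}\,c_{\beta\gamma}\,c_{\gamma\alpha}.
$$
The uniqueness in Lemma \ref{lem:schur} gives \eqref{eq:cocycle}.

\emph{Invariance.} Let $(K,c)$ and $(K',c')$ be monodromies of $T$ and $T'$, with operators $V_\alpha$ and $V'_\alpha$. Suppose $\mathcal{U}$ is an $m$-equivalence. By Lemma \ref{lem:schur}, $V'_\alpha\,\mathcal{U}\,V_\alpha^*\approx1\otimes a_\alpha$ on $U_\alpha$, with $a_\alpha$ unitary. Then \eqref{eq:transition} gives $c'_{\alpha\beta}=a_\alpha c_{\alpha\beta}a_\beta^*+O(\delta)$. The case $T'=T$, $\mathcal{U}=1$ proves that the monodromy is unique up to equivalence.

\emph{Completeness.} Suppose the two monodromies are equivalent. Replacing $V'_\alpha$ by $(1\otimes a_\alpha^*)V'_\alpha$, we may assume they are equal. Then $Z_\alpha=(V'_\alpha)^*V_\alpha$ is a locally unitary intertwiner from $T$ to $T'$ on $U_\alpha$, with $\phi=\mathrm{id}$. By \eqref{eq:transition}, $Z_\alpha\approx Z_\beta$ on $U_{\alpha\beta}$.

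Let $\varrho_\alpha\in\Cinf_c(U_\alpha)$ be a partition of unity, and set $Z=\sum_\alpha Z_\alpha T(\varrho_\alpha)$. Given $f$, write $[f,\varrho_\alpha]_\star=\hbar\,h_\alpha$. Then $h_\alpha\in\cA_c(U_\alpha)$ and $\sum_\alpha h_\alpha=0$. Modulo $O(\eps)$,
$$
T'(f)Z-ZT(f)=\hbar\sum_\alpha Z_\alpha T(h_\alpha)=\hbar\sum_{\alpha,\beta}(Z_\alpha-Z_\beta)\,T(h_\alpha\varrho_\beta).
$$
The last sum is $O(\hbar\delta)=O(\eps)$. So the power of $\hbar$ lost in the transition maps is recovered here.

We also have $Z\approx Z_\beta$ on $U_\beta$. Hence $Z^*Z\approx1$ and $ZZ^*\approx1$ on every $U_\beta$. Summing over the partition of unity, $Z^*Z$ and $ZZ^*$ are $1+O(\delta)$. Thus $\mathcal{U}=Z(Z^*Z)^{-1/2}$ is unitary. Since $[Z^*Z,T(f)]=O(\eps)$, the binomial series gives $[(Z^*Z)^{-1/2},T(f)]=O(\eps)$. Therefore $\mathcal{U}$ is an $m$-equivalence.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

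\begin{proof}
In this section, a \emph{symbol} is a smooth operator valued function depending on $k$, whose derivatives are locally bounded uniformly in $k$, taken modulo $O(k^{-\infty})$. The product $\star_0$ extends to symbols by asymptotic summation, and we write it as juxtaposition. A dot denotes pointwise multiplication, and $O(\eta)$ denotes $\eta$ times a symbol. A symbol of the form $1+O(\delta)$ has an inverse square root, given by the binomial series.

Expand a symbol on $M$ in eigenfunctions of a Laplacian, $a=\sum_j\psi_j\,a_j$, and set $T^0(a)=\sum_jT^0(\psi_j)\otimes a_j$. The norms $\|a_j\|$ decrease rapidly, so the estimates of Definition \ref{def:quant} persist with a larger $N$, independently of the auxiliary Hilbert spaces.

Choose real $\chi^0_\alpha\in\Cinf_c(U_\alpha)$ whose squares $\varrho_\alpha$ sum to $1$. Let $s=\sum_\alpha\chi^0_\alpha\star\chi^0_\alpha$ and $\chi_\alpha=\chi^0_\alpha\star s^{-1/2}$, the root being taken for $\star$. Then $\sum_\alpha\bar\chi_\alpha\star\chi_\alpha=1$. On $U'_\alpha$, define a row with values in $\mathcal{B}(K^p,K)$ by
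$$
v_\alpha=\Big(\phi_\alpha(\bar\chi_\gamma)\,g_{\alpha\gamma}\,c_{\alpha\gamma}\Big)_{\gamma=1}^p,
$$
the entries being extended by zero. By \eqref{eq:inner}, \eqref{eq:deligne} and \eqref{eq:cocycle},
$$
v_\alpha v_\alpha^*=1,\qquad v_\alpha=g_{\alpha\beta}\,c_{\alpha\beta}\,v_\beta+O(\delta)\ \text{ on }U'_{\alpha\beta}.
$$
The projectors $v_\alpha^*v_\alpha$ therefore agree up to $O(\delta)$. So the global self-adjoint symbol $q=\sum_\alpha\varrho_\alpha\cdot(v_\alpha^*v_\alpha)$ satisfies $q^2-q=O(\delta)$, and
$$
e=\tfrac12+\big(q-\tfrac12\big)\big(1+4(q^2-q)\big)^{-1/2}
$$
is a projector with $e=q+O(\delta)$.

Set $w_\alpha=(v_\alpha e\,v_\alpha^*)^{-1/2}v_\alpha e$. Then $w_\alpha=v_\alpha+O(\delta)$ and $w_\alpha w_\alpha^*=1$. The symbol $e-w_\alpha^*w_\alpha$ is a projector and is $O(\delta)$, so it vanishes. Hence
\begin{equation}\label{eq:w}
w_\alpha^*w_\alpha=e,\qquad w_\alpha w_\beta^*=g_{\alpha\beta}\,c_{\alpha\beta}+R_{\alpha\beta},\qquad R_{\alpha\beta}=O(\delta).
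\end{equation}

The maps $\rho_\alpha(f)=w_\alpha^*\,\phi_\alpha(f)\,w_\alpha$ are $*$-homomorphisms from $\star$ to $\star_0$ on $U'_\alpha$, with $\rho_\alpha(1)=e$. By \eqref{eq:inner} and \eqref{eq:w},
$$
\rho_\alpha(f)-\rho_\beta(f)=w_\alpha^*\big(\phi_\alpha(f)\,R_{\alpha\beta}-R_{\alpha\beta}\,\phi_\beta(f)\big)w_\beta.
$$
Both $\phi_\alpha(f)$ and $\phi_\beta(f)$ have the scalar leading term $f$. So this difference is $O(\hbar\delta)=O(\eps)$.

Define $\rho=\sum_\alpha\varrho_\alpha\cdot\rho_\alpha$. On $U'_\beta$ we have $\rho=\rho_\beta+\sum_\alpha\varrho_\alpha\cdot\Delta_\alpha$, where $\Delta_\alpha=\rho_\alpha-\rho_\beta=O(\eps)$ satisfies
$$
\Delta_\alpha(f\star g)=\Delta_\alpha(f)\,\rho_\beta(g)+\rho_\beta(f)\,\Delta_\alpha(g)+O(\eps^2).
$$
Pointwise multiplication by $\varrho_\alpha$ commutes with left and right $\star_0$-multiplication up to $O(\hbar)$. Therefore
$$
\rho(f)\,\rho(g)=\rho(f\star g)+O(\hbar\eps),\qquad\rho(1)=e,\qquad\rho(\bar f)=\rho(f)^*.
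$$

We need a representative of $\rho(f)$ that is linear and continuous in $f$. We have $\rho\sim\sum_jk^{-j}L_j$, where $L_j$ is a differential operator of some order $n_j$ with coefficients bounded in $k$, and $n_0=0$. If $m<\infty$, truncate at $j=m$. If $m=\infty$, precede each $L_j$, $j\ge1$, by the spectral projector of the Laplacian on frequencies at most $k^{1/(2n_j+2)}$, and sum over $j\le j(k)$, with $j(k)\to\infty$ slowly enough. The resulting maps are uniformly bounded from some $\mathcal{C}^{l'}$ to any given $\mathcal{C}^l$.

The operator $T^0(e)$ is within $O(k^{-\infty})$ of an orthogonal projector $\Pi$ on $H^0\otimes K^p$. Let $H$ be its range, and let $T(f)=\Pi\,T^0(\rho(f))\,\Pi$. After a correction of size $O(\hbar\eps)$, $T$ is exactly unital and preserves adjoints. It satisfies \eqref{eq:product}, uniformly in some $\mathcal{C}^N$ norm by the Banach-Steinhaus theorem.

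Finally, take $\vartheta_\alpha\in\Cinf_c(U'_\alpha)$ equal to $1$ near $\overline{U}_\alpha$, and let $V_\alpha$ be the restriction of $T^0(\vartheta_\alpha\cdot w_\alpha)$ to $H$. For $f\in\Cinf_c(U_\alpha)$ we have $w_\alpha\rho(f)=\phi_\alpha(f)w_\alpha+O(\eps)$, which gives \eqref{eq:m1}. Relations \eqref{eq:m2} and \eqref{eq:m3} follow from \eqref{eq:w}, and \eqref{eq:m3} shows that $H\neq0$. So $T$ is a quantization of order $m$ with monodromy $(K,c)$.
\end{proof}

\section{Proof of Corollary \ref{cor:trace}}

\begin{proof}
The space $K$ is isomorphic to a subspace $E_o$ of $H$. By Theorem \ref{thm:unique}, we may replace $T$ by the model of the previous section, for which $H\subseteq H^0\otimes K^p$. So $H$ and $K$ are finite dimensional together. In that case $\dim H=O(rk^d)$, and an error $O(\eps)$ in norm changes a trace by $O(rk^d\eps)$.

If $f\in\Cinf_c(U_\alpha)$, then $\rho(f)=w_\alpha^*\phi_\alpha(f)w_\alpha+O(\eps)$. Cyclicity of the trace and $w_\alpha w_\alpha^*=1$ give $\tr T(f)=r\tr T^0(\phi_\alpha f)+O(rk^d\eps)$. For general $f$, therefore,
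$$
\tr T(f)=r\sum_\alpha\tr T^0\big(\phi_\alpha(\varrho_\alpha f)\big)+O(rk^d\eps).
$$
Insert \eqref{eq:trace0} and integrate by parts. This defines the $S_j$, independently of $T$, and gives $S_0=1$.
\end{proof}

\section{Proof of Corollary \ref{cor:one}}

\begin{proof}
By the two theorems, we must classify twisted local systems with $K=\mathbb{C}$. Given one, multiply the relations \eqref{eq:cocycle} over an integral $2$-cycle $\Sigma$ of the nerve. We obtain
$$
\sum_jk^{-j}\langle\tau_j,\Sigma\rangle\in\mathbb{Z}+O(k^{1-m}).
$$
Letting $k\to\infty$ shows first that $\langle\tau_0,\Sigma\rangle\in\mathbb{Z}$, and then that $\langle\tau_j,\Sigma\rangle=0$ for $1\le j\le m-2$. This is \eqref{eq:BS}. Conversely, under \eqref{eq:BS} the cocycle $t$ is, modulo $\hbar^{m-1}$, the sum of an integral cocycle and the coboundary of a real cochain $\lambda$. Then $c=e^{-2\pi i\lambda(1/k)}$ satisfies \eqref{eq:cocycle}.

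The quotient of two systems is a $U(1)$-valued cochain whose coboundary is $1+O(\delta)$. The coboundary is a fixed homomorphism of compact tori, so this cochain is within $O(\delta)$ of a cocycle. Its class in $H^1(M,U(1))=\operatorname{Hom}(\pi_1(M),U(1))$ is defined up to $O(\delta)$. Every sequence of classes occurs. The two systems are equivalent exactly when the class is within $O(\delta)$ of the identity.
\end{proof}

\section{Proof of Corollary \ref{cor:sc}}

\begin{proof}
Let $(K,c)$ be the monodromy of a quantization $T$. Up to equivalence, $c_{\alpha\beta}=1$ on the edges of a maximal tree of the nerve. Every $c_{\alpha\beta}$ is then the product of the $c$'s along a closed edge path. The nerve is simply connected, so this path can be contracted across a fixed finite number of triangles. By \eqref{eq:cocycle}, each step multiplies the product by a scalar of modulus one, up to $O(\delta)$.

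Thus $c_{\alpha\beta}=c^1_{\alpha\beta}\,1_K+O(\delta)$ with scalars $c^1_{\alpha\beta}$. These form a twisted local system, so \eqref{eq:BS} holds. Let $T^1$ have monodromy $c^1$. Then $T$ and $T^1\otimes1_K$ have equivalent monodromies, and are $m$-equivalent. The remaining assertions follow from Corollary \ref{cor:one}.
\end{proof}

\section{Proof of Corollary \ref{cor:improve}}

\begin{proof}
We may take $\phi_\alpha=\mathrm{id}$, $g_{\alpha\beta}=1$ and $t=0$. As in the proof of Corollary \ref{cor:one}, a scalar system is within $O(\delta)$ of a true cocycle, which is a system of order $\infty$. The two theorems give the first statement.

On the two-torus, let $(n^1_{\alpha\beta},n^2_{\alpha\beta})$ be a cocycle inducing an isomorphism $\pi_1(M)\cong\mathbb{Z}^2$. Let $\sigma_1,\sigma_2$ be Pauli matrices, let $\eta=\sqrt\delta$, and set
$$
c_{\alpha\beta}=\exp\big(i\eta\,(n^1_{\alpha\beta}\,\sigma_1+n^2_{\alpha\beta}\,\sigma_2)\big).
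$$
This is a system of order $m$, so it is the monodromy of a quantization of multiplicity two. For any equivalent system, the holonomies along the two generating loops are, after a simultaneous conjugation, $h_j=1+i\eta\sigma_j+O(\eta^2)$. Hence
$$
\|[h_1,h_2]\|=2\eta^2+O(\eta^3).
$$
For a system of order $m+1$, the commutator is instead $O(k^{-m})=o(\eta^2)$. By Theorem \ref{thm:unique}, the second statement follows.
\end{proof}

\section{Proof of Corollary \ref{cor:circle}}

\begin{proof}
By \eqref{eq:product}, $ik[T(\Phi),T(f)]=T(\xi_Mf)+O(\eps)$, uniformly for $f$ in bounded sets. Integrating over one period, we find that the unitary $Z=e^{2\pi ikT(\Phi)}$ satisfies $[Z,T(f)]=O(\eps)$.

Since the multiplicity is one, the symbol of $Z$ on $U_\alpha$ is a scalar $\lambda_\alpha$. By Proposition \ref{prop:svn}(2), $Z\approx\lambda_\alpha$ on $U_\alpha$. For nonzero $f\in\Cinf_c(U_{\alpha\beta})$, the norm $\|T(f)\|$ is bounded below, by \eqref{eq:m1}, \eqref{eq:m3} and Lemma \ref{lem:rank}. Hence $\lambda_\alpha-\lambda_\beta=O(\delta)$. A partition of unity gives $Z=e^{2\pi is}+O(\delta)$ for some real $s$.

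Let $R=(2\pi i)^{-1}\log(e^{-2\pi is}Z)$, defined by the power series. Then $R$ is self-adjoint and $O(\delta)$, commutes with $T(\Phi)$, and satisfies $[R,T(f)]=O(\eps)$. The operator $N=kT(\Phi)-s-R$ satisfies $e^{2\pi iN}=1$, so its spectrum is integral. Finally, $i[N,T(f)]=T(\xi_Mf)+O(\eps)$, and integration in $\theta$ completes the proof.
\end{proof}

\end{document}
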